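\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}

\title{Jump energies, cross norms, and one-dimensional profiles}
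\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The relaxation to $\BV(\Omega;\R^m)$ of a functional $\int_\Omega f(x,u,\nabla u)\dd x$ with linear growth charges jumps according to a multi-dimensional cell formula. Aviles \& Giga showed that this formula reduces to a geodesic distance if $f$ is isotropic. We determine exactly when such a reduction is available. For every coercive integrand we compute the infimum, over all weights $g(u)$, of the ratio between the jump energy of $gf$ and its geodesic value. The ratio is identically one if and only if $f$ is of cross norm type. For phase transition energies $\int\eps^{-1}W(u)+\eps Q(\nabla u)\dd x$ with $Q$ quadratic, we show that the Cauchy--Schwarz lower bound is optimal for every double-well potential if and only if $Q$ is a Kronecker product. One-dimensional profiles are optimal for every potential if and only if $Q$ is a Kronecker product plus a null Lagrangian.
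\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$ be a bounded Lipschitz domain and let $d,m\ge2$. If $f$ is quasiconvex and has linear growth in its last variable, then the relaxation of
\[
\Fcal[u]=\int_\Omega f(x,u,\nabla u)\dd x,\qquad u\in \mathrm W^{1,1}(\Omega;\R^m),
\]
to $\BV(\Omega;\R^m)$ is given by
\begin{equation}\label{eq:relax}
\Fcal_{**}[u]=\int_\Omega f(x,u,\nabla u)\dd x+\int_\Omega f^\infty(x,u,D^cu)
+\int_{\mathcal J_u}K_{f^\infty(x,\cdot,\cdot)}(u^-,u^+,n_u)\dd\Hcal^{d-1}.
\end{equation}
This formula is due to Fonseca \& M\"uller \cite{FM}. Rindler \& Shaw \cite{RS1} proved it for the sequential weak* relaxation of Carath\'eodory integrands with a continuous recession function $f^\infty\geq0$.

The first two terms in \eqref{eq:relax} can be read off from the integrand, but the third is the value of another variational problem. Since $x$ is frozen in that problem, we drop it and write $f=f(y,A)$ for the recession function. For $a,b\in\R^m$ and a unit vector $\nu\in\R^d$,
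\[
K_f(a,b,\nu):=\inf_\varphi\frac1{\omega_{d-1}}\int_{\bB^d}f(\varphi,\nabla\varphi)\dd z ,
\]
where $\varphi\in(\mathrm C^\infty\cap\mathrm L^\infty\cap\mathrm W^{1,1})(\bB^d;\R^m)$ has trace $a$ on the hemisphere $\{z\cdot\nu<0\}$ and $b$ on $\{z\cdot\nu>0\}$. Transitions that depend on one variable only give the \textbf{geodesic value}
\[
G_f(a,b,\xi):=\inf\Big\{\int_0^1f(\gamma,\gamma'\otimes\xi)\dd t\ :\ \gamma\text{ is a Lipschitz path from $a$ to $b$}\Big\},
\]
and $K_f(a,b,\nu)\le G_f(a,b,\nu)$. Formula \eqref{eq:relax} is explicit when equality holds, so one would like to know when it does, and how large the loss can be otherwise.

For scalar functions the jump energy is one-dimensional, by the work of Dal Maso \cite{DM}. For convex vectorial integrands, Aviles \& Giga \cite{AG1,AG2} introduced a formula in terms of minimal currents and reduced it to a geodesic distance under the isotropy condition $f(y,A\nu\otimes\nu)\le f(y,A)$; see also \cite{FR,AP}. The same reduction underlies the vectorial Modica--Mortola theory \cite{FT,Bal}, while anisotropic gradient terms lead to the cell formula of Barroso \& Fonseca \cite{BF}. Under differential constraints optimal profiles can fail to be one-dimensional \cite{JK,ARS,CFL}, and sufficient conditions for one-dimensionality are the subject of \cite{IMon,IMos} and a hypothesis in \cite{DDFS}. We know of no earlier necessary and sufficient condition, even in the unconstrained case.

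In applications $f$ is a product of a gradient energy and a weight $g(u)$, such as the square root of a potential, and one wants a formula that holds whatever the weight. We solve the problem in this form. Call $f\colon\R^m\times\R^{m\times d}\to[0,\infty)$ \textbf{admissible} if it is continuous, positively one-homogeneous and rank-one convex in $A$, and satisfies
\[
c|A|\le f(y,A)\le C|A|
\]
for some $c,C>0$. This includes the recession functions of all coercive integrands considered in \cite{RS1}. A \textbf{weight} is a function $g\in\mathrm C^\infty(\R^m)$ with $0<\inf g\le\sup g<\infty$. Set
\begin{equation}\label{eq:theta}
\theta_f(\nu):=\max\big\{w\cdot\nu\ :\ w\in\R^d,\ f(y,Aw\otimes\nu)\le f(y,A)\text{ for all }y,A\big\}\in(0,1].
\end{equation}
Thus $1/\theta_f(\nu)$ is the least norm of a projection of the form $A\mapsto Aw\otimes\nu$ onto the matrices with normal $\nu$.

\begin{alphtheorem}\label{thmA}
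Let $f$ be admissible. For all $a\neq b$ and every unit vector $\nu$,
\[
\inf_{g\text{ weight}}\ \frac{K_{gf}(a,b,\nu)}{G_{gf}(a,b,\nu)}=\theta_f(\nu).
\]
\end{alphtheorem}

The equation $\theta_f\equiv1$ turns out to be rigid.

\begin{alphtheorem}\label{thmB}
Let $f$ be admissible. The following are equivalent:
\begin{enumerate}[(i)]
\item $K_{gf}(a,b,\nu)=G_{gf}(a,b,\nu)$ for all weights $g$ and all $a,b,\nu$;
\item the same holds for one pair $a\ne b$, all weights $g$ and all $\nu$;
\item there are a norm $\|\cdot\|$ on $\R^d$, with dual $\|\cdot\|_*$, and norms $\|\cdot\|_y$ on $\R^m$ such that
\begin{equation}\label{eq:cross}
f(y,v\otimes\xi)=\|v\|_y\,\|\xi\|\qquad\text{and}\qquad f(y,A)\ge\max_{\|w\|_*\le1}\|Aw\|_y
\end{equation}
for all $y,v,\xi,A$.
\end{enumerate}
\end{alphtheorem}

For convex $f$, condition \eqref{eq:cross} says that $f(y,\cdot)$ is a \emph{reasonable cross norm} in the sense of the theory of tensor products \cite{Ry}. The norm on $\R^d$ may not depend on $y$. The isotropy condition of Aviles \& Giga is the case in which this norm is Euclidean. Theorems~\ref{thmA} and~\ref{thmB} remain true for convex $f$ if $K_f$ is replaced by the least energy of a lifting, or current, over the jump (Corollary~\ref{cor:lift}).

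One of the main reasons for computing $\Fcal_{**}$ is the study of
\[
\mathcal E_\eps[u]=\int_\Omega\eps^{-1}W(u)+\eps\,Q(\nabla u)\dd x .
\]
Let $Q$ be a positive definite quadratic form on $\R^{m\times d}$. Let $W$ be a \textbf{double-well potential}: $W$ is smooth and non-negative, vanishes exactly at two fixed points $a\neq b$, has positive definite Hessian there, and is comparable to $|y|^2$ at infinity. Let $\sigma(\nu)$ be the surface tension given by the cell formula of \cite{BF}, which is recalled in \eqref{eq:sigma}. With $f=\sqrt{W(y)Q(A)}$ we have
\begin{equation}\label{eq:chain}
2K_f(a,b,\nu)\le\sigma(\nu)\le2G_f(a,b,\nu).
\end{equation}
The upper bound is the least energy of a one-dimensional profile. The lower bound comes from the Cauchy--Schwarz inequality, and is described as usually optimal in \cite{RS1,RS2}. Call $Q$ a \textbf{Kronecker product} if $Q(A)=\tr(A^TPAR)$ for symmetric positive definite matrices $P$ and $R$, that is, if $Q(A)=|A|^2$ after linear changes of variables in the domain and the target.

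\begin{alphtheorem}\label{thmC}
Fix $Q$ and $a\ne b$.
\begin{enumerate}[(i)]
\item The upper bound in \eqref{eq:chain} is an equality for all double-well potentials and all $\nu$ if and only if $Q$ is the sum of a Kronecker product and a linear combination of $2\times2$ minors.
\item The lower bound in \eqref{eq:chain} is an equality for all double-well potentials and all $\nu$ if and only if $Q$ is a Kronecker product.
\end{enumerate}
\end{alphtheorem}

For instance, both bounds can be strict for $Q(\nabla u)=|\nabla u|^2+L(\operatorname{div}u)^2$, however small $L>0$ is. The lower bound can also be too small by an arbitrarily large factor (Example~\ref{ex:det}).

The lower bound in Theorem~\ref{thmA} is obtained by slicing, which for $w=\nu$ is the classical argument. The main task is to build weights for which it is sharp. We concentrate the weight on a thin \emph{wall} in $\R^m$ that separates $a$ from $b$. Convex duality applied to \eqref{eq:theta} produces finitely many \emph{gates} in this wall, each of which is cheap for one particular gradient, possibly of higher rank. A path has to cross the wall with a rank-one gradient of normal $\nu$. A faceted interface can instead use a different gate on each facet, and can slide along the wall as it crosses. For Theorem~\ref{thmC} we combine walls with two known devices: the zigzag construction which shows that surface tensions are convex (see \cite{AB}), and the addition of a null Lagrangian, used for interfaces by Jin \& Kohn \cite{JK}.

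Our results concern all weights at once. They do not evaluate $K_f$ for an individual anisotropic integrand, and we have not determined when $K_f$ equals the least energy of a lifting.

Section~\ref{sec:prelim} collects three elementary facts about profiles. Walls and gates are constructed in Section~\ref{sec:walls}. Theorems~\ref{thmA} and~\ref{thmB} are proved in Section~\ref{sec:geo}, and Theorem~\ref{thmC} in Section~\ref{sec:phase}.

\section{Preliminaries}\label{sec:prelim}

We write $\bB^d$ for the open unit ball, $\omega_k$ for the volume of $\bB^k$, and $v\otimes\xi=v\xi^T$. For each unit vector $\nu$ we fix an orthonormal basis $e_1,\dots,e_d$ with $e_d=\nu$ and use the corresponding coordinates. Let $Z:=(\R/\mathbb Z)^{d-1}\times\R$. A \textbf{profile} is a Lipschitz map $u\colon Z\to\R^m$ with $u=a$ for $x_d\ll0$ and $u=b$ for $x_d\gg0$. The set of profiles is denoted by $\Pcal$.

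In the next two lemmas $F\colon\R^m\times\R^{m\times d}\to[0,\infty)$ is only assumed to be continuous and positively one-homogeneous in $A$.

\begin{lemma}\label{lem:cell}
For every $u\in\Pcal$ we have $K_F(a,b,\nu)\le\int_ZF(u,\nabla u)\dd x$. In particular, $K_F\le G_F$.
\end{lemma}

\begin{proof}
By mollification we may assume that $u$ is smooth. Let $\beta\in\mathrm C^\infty(\R)$ equal $0$ on $(-\infty,-1]$ and $1$ on $[1,\infty)$. Then
\[
\varphi_0(z):=a+(b-a)\,\beta\big(z_d/(1-|z|^2)\big)
\]
is a competitor for $K_F$. Choose smooth cut-off functions $\zeta_k$ with $\zeta_k=1$ on $\{|z|\le1-2/k\}$, $\zeta_k=0$ on $\{|z|\ge1-1/k\}$ and $|\nabla\zeta_k|\le Ck$. Set
\[
\varphi_k(z):=\zeta_k(z)u(kz)+(1-\zeta_k(z))\varphi_0(z).
\]
These are uniformly bounded competitors. In the shell $\{1-2/k<|z|<1\}$, the function $u(kz)-\varphi_0(z)$ and the gradient of $u(kz)$ vanish unless $|z_d|\le C/k$. This part of the shell has volume $O(k^{-2})$, and $|\nabla\varphi_k|\le Ck+|\nabla\varphi_0|$ there. So the energy of $\varphi_k$ in the shell tends to zero. By homogeneity and periodicity, the energy in the rest of the ball tends to $\omega_{d-1}\int_ZF(u,\nabla u)\dd x$.
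\end{proof}

\begin{lemma}\label{lem:slice}
Suppose that $w\cdot\nu>0$ and that $F(y,Aw\otimes\nu)\le F(y,A)$ for all $y,A$. Then $K_F(a,b,\nu)\ge(w\cdot\nu)\,G_F(a,b,\nu)$.
\end{lemma}

\begin{proof}
Let $\varphi$ be a competitor. For $z\in\bB^d\cap\nu^\perp$, the line $t\mapsto z+tw$ enters the ball through the lower hemisphere and leaves it through the upper one. For almost every such $z$, the restriction $\gamma_z$ of $\varphi$ to this chord is an absolutely continuous path from $a$ to $b$, with $\gamma_z'=\nabla\varphi\,w$. After reparametrisation it is Lipschitz. The map $(z,t)\mapsto z+tw$ has Jacobian $w\cdot\nu$, so
\[
\int_{\bB^d}F(\varphi,\nabla\varphi)\ge(w\cdot\nu)\int_{\bB^d\cap\nu^\perp}\int F(\gamma_z,\gamma_z'\otimes\nu)\dd t\dd z\ge(w\cdot\nu)\,\omega_{d-1}G_F(a,b,\nu).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:null}
A quadratic form $M$ on $\R^{m\times d}$ vanishes on all rank-one matrices if and only if it is a linear combination of $2\times2$ minors. In that case $\int_ZM(\nabla u)\dd x=0$ for all $u\in\Pcal$.
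\end{lemma}

\begin{proof}
The coefficient tensor of $M$ is the sum of a part that is symmetric in both the row and the column indices and a part that is antisymmetric in both. The second part is a combination of minors. The first is determined by the values of $M$ on rank-one matrices. For smooth $u$, each minor of $\nabla u$ has the form
\[
\partial_\alpha(u^i\partial_\beta u^j)-\partial_\beta(u^i\partial_\alpha u^j),
\]
which is the divergence of a compactly supported field on $Z$. The general case follows by mollification.
\end{proof}

\section{Walls and gates}\label{sec:walls}

Throughout this section $a,b,y_1,\dots,y_n$ are distinct points of $\R^m$, and $p_1,\dots,p_n\in\R^m$ are non-zero.

\begin{lemma}[Walls]\label{lem:wall}
There is a smooth diffeomorphism $\Psi$ of $\R^m$, equal to the identity outside a compact set, whose first component $\psi$ satisfies
\[
\psi(a)=-1,\qquad\psi(b)=1,\qquad\psi(y_i)=0,\qquad\nabla\psi(y_i)=p_i\quad(i=1,\dots,n).
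\]
\end{lemma}

\begin{proof}
Since $m\ge2$, the complement of a finite subset of $\R^m$ is connected. Moving one point at a time by the flow of a compactly supported vector field, we can send our points to any distinct positions. This arranges the first three conditions.

Every matrix with positive determinant is a product of exponentials. Composing with flows of cut-off linear vector fields near each $\Psi(y_i)$, we can therefore give $\nabla\Psi(y_i)$ any value with positive determinant. As $m\geq2$, there is such a value with first row $p_i$.
\end{proof}

Note that $|\nabla\psi|$ is bounded above and away from zero. Fix $\chi\in\mathrm C_c^\infty((-1,1))$ with $\chi\ge0$ and $\int\chi=1$. For $0<\delta<1/2$ let
\[
\chi_\delta(t):=\delta^{-1}\chi(t/\delta),\qquad H_\delta(t):=\int_{-\infty}^t\chi_\delta .
\]
Then $H_\delta(\psi(a))=0$ and $H_\delta(\psi(b))=1$. Suppose that a function $\lambda$ satisfies
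\begin{equation}\label{eq:lambda}
\nabla\psi(y)\cdot v\le\lambda(y)f(y,v\otimes\nu)\qquad\text{for all }y,v\in\R^m .
\end{equation}
Differentiating $H_\delta\circ\psi$ along paths gives
\begin{equation}\label{eq:calib}
G_{gf}(a,b,\nu)\ge1\qquad\text{whenever}\qquad g\ge\lambda\,\chi_\delta(\psi).
\end{equation}
The next proposition shows how cheaply a profile can cross the same wall.

\begin{proposition}[Crossing through gates]\label{prop:gates}
Let $F$ be continuous and positively one-homogeneous in $A$, with $0\le F(y,A)\le C|A|$. Let $A_1,\dots,A_n\in\R^{m\times d}$ be such that
\[
\xi_i:=A_i^Tp_i\ne0\qquad\text{and}\qquad\xi_1+\dots+\xi_n=\nu .
\]
Then for every $\eps>0$ there is a smooth $u\in\Pcal$ with
\[
\lim_{\delta\to0}\int_Z\chi_\delta(\psi(u))\,F(u,\nabla u)\dd x<\sum_{i=1}^nF(y_i,A_i)+\eps .
\]
\end{proposition}

\begin{proof}
We change variables in the target by $\Psi$. This replaces $F(y,A)$ by $F(\Psi^{-1}(y),\nabla\Psi^{-1}(y)A)$ and $A_i$ by $\nabla\Psi(y_i)A_i$, and it preserves both the hypotheses and the conclusion. So we may assume that $\psi(y)=y^1$ and that the first row of $A_i$ is $\xi_i$. A prime will denote the last $m-1$ components or rows. Put
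\[
c_i:=\frac{F(y_i,A_i)}{|\xi_i|},\qquad C_0:=C\Big(2+\max_i\frac{|A_i|}{|\xi_i|}\Big),
\]
where $C$ is the growth constant after the change of variables.

\emph{Step 1: A faceted interface.} The vector $\nu$ is the average of $n\xi_1,\dots,n\xi_n$. We apply the usual lamination construction for scalar functions $n-1$ times (see \cite{Dac}) and mollify. For every $\eta>0$ this gives $v\in\mathrm C^\infty(Z)$ and disjoint open sets $U_i\Subset Y:=(0,1)^d$ such that
\[
v=x_d\ \text{ outside a compact subset of }Y,\qquad \nabla v=n\xi_i\ \text{ on }U_i,\qquad\big||U_i|-\tfrac1n\big|\le\eta .
\]
Moreover $|\nabla v|\le C_1$, with $C_1$ independent of $\eta$. For $0<t<1$ the level set $\Gamma_t=\{v=t\}$ is contained in $\overline Y$. With $U=\bigcup_iU_i$, the coarea formula gives
\begin{align*}
\int_0^1\Big(\sum_ic_i\Hcal^{d-1}(\Gamma_t\cap U_i)+C_0\Hcal^{d-1}(\Gamma_t\setminus U)\Big)\dd t
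&\le\sum_ic_i\,n|\xi_i||U_i|+C_0C_1|Y\setminus U|\\
&\le\sum_iF(y_i,A_i)+O(\eta).
\end{align*}
Take $\eta$ small. By Sard's theorem there is a regular value $t$ at which the integrand on the left is less than $\sum_iF(y_i,A_i)+\eps$. Set $s:=v-t$ and $\Gamma:=\{s=0\}$. By inner regularity there are compact sets $E_i\subset\Gamma\cap U_i$ such that, with $E=\bigcup_iE_i$,
\begin{equation}\label{eq:facets}
\sum_ic_i\Hcal^{d-1}(E_i)+C_0\Hcal^{d-1}(\Gamma\setminus E)<\sum_iF(y_i,A_i)+\eps .
\end{equation}
Choose open sets $V_i$ with $E_i\subset V_i\Subset U_i$, and put $V=\bigcup_iV_i$.

\emph{Step 2: The profile.} Let $\kappa>0$. Choose a smooth map $u'\colon Z\to\R^{m-1}$ that equals $a'$ for $x_d\ll0$, equals $b'$ for $x_d\gg0$, and satisfies
\[
u'(x)=y_i'+\kappa A_i'x\qquad\text{for }x\in V_i .
\]
Let $\zeta\in\mathrm C^\infty(Z;[0,1])$ vanish on $E$ and equal $1$ outside $V$. Since $\Gamma$ is compact and $\nabla s\ne0$ on $\Gamma$, we can choose $r>0$ so large that $\rho:=\kappa/n+r\zeta$ satisfies
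\[
\rho\,|\nabla s|\ge|\nabla u'|\qquad\text{on }\Gamma\setminus V .
\]
Let $\beta$ be smooth and non-decreasing, with $\beta(\tau)=\tau$ near $0$ and $\beta(\tau)=\pm1$ for $\pm\tau\ge1$. Define
\[
u^1:=\beta(\rho s),\qquad u:=(u^1,u')\in\Pcal .
\]
Then $\{u^1=0\}=\Gamma$, and $\nabla u^1=\rho\nabla s\neq0$ on $\Gamma$.

On $E_i$ we have $\nabla u=\kappa A_i$ and $|u-y_i|\le\kappa\sqrt d\,|A_i|$. Hence
\[
\frac{F(u,\nabla u)}{|\nabla u^1|}=\frac{F(u,A_i)}{|\xi_i|}\longrightarrow c_i\qquad\text{uniformly on $E_i$ as }\kappa\to0 .
\]
On $\Gamma\cap V_i$ we have $|\nabla u^1|\ge\kappa|\xi_i|$ and $|\nabla u'|\le\kappa|A_i|$. On $\Gamma\setminus V$ we have $|\nabla u'|\le|\nabla u^1|$. So $F(u,\nabla u)\le C_0|\nabla u^1|$ on all of $\Gamma$, whatever the value of $\kappa$.

\emph{Step 3: The limit.} Fix $\kappa$. Zero is a regular value of $u^1$, and $\{|u^1|\le1/2\}$ is compact. The coarea formula therefore yields
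\[
\lim_{\delta\to0}\int_Z\chi_\delta(u^1)F(u,\nabla u)\dd x=\int_\Gamma\frac{F(u,\nabla u)}{|\nabla u^1|}\dd\Hcal^{d-1}.
\]
By Step 2 and \eqref{eq:facets}, the right-hand side is less than $\sum_iF(y_i,A_i)+\eps$ if $\kappa$ is small enough.
\end{proof}

\section{Comparison with geodesics}\label{sec:geo}

In this section $f$ is admissible. The set
\[
\Wcal:=\{w\in\R^d:\ f(y,Aw\otimes\nu)\le f(y,A)\text{ for all }y,A\}
\]
is closed and convex. By the growth bounds it is bounded and contains a neighbourhood of $0$. Testing with $A=v\otimes\nu$ shows that $w\cdot\nu\le1$ on $\Wcal$. Hence $\theta_f(\nu)$ is well defined and lies in $(0,1]$.

A \textbf{gate} is a triple $(y,p,A)$ with $p\ne0$, $A\neq0$ and
\begin{equation}\label{eq:gate}
p\cdot v<f(y,v\otimes\nu)\qquad\text{for all }v\ne0 .
\end{equation}
Condition \eqref{eq:gate} is stable under small changes of $y$.

\begin{lemma}\label{lem:dual}
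For every $\eps>0$ there are gates $(y_i,p_i,A_i)$, $i=1,\dots,n$, such that the points $a,b,y_1,\dots,y_n$ are distinct, $A_i^Tp_i\ne0$, and
\[
\sum_iA_i^Tp_i=\nu,\qquad\sum_if(y_i,A_i)<\theta_f(\nu)+\eps .
\]
\end{lemma}

\begin{proof}
Let $\Xi$ be the set of all vectors $A^Tp/f(y,A)$, where $(y,p,A)$ is a gate. The function $v\mapsto f(y,v\otimes\nu)$ is convex, one-homogeneous and positive away from $0$. It is therefore the supremum of the linear functions $p\cdot v$ with $p\neq0$ satisfying \eqref{eq:gate}. Consequently
\[
\Wcal=\{w:\ w\cdot\xi\le1\text{ for all }\xi\in\Xi\}.
\]
Taking $A=p\otimes\xi$ shows that $\Xi$ contains a positive multiple of every $\xi\ne0$. So $0$ is an interior point of $\conv\Xi$.

By the bipolar theorem, $\nu/\theta_f(\nu)$ lies in the closure of $\conv\Xi$. Hence $\nu/t\in\conv\Xi$ for $t=\theta_f(\nu)+\eps/2$. We write $\nu/t$ as a convex combination of elements of $\Xi$ and absorb the coefficients into the matrices. This gives gates with
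\[
\sum_iA_i^Tp_i=\nu\qquad\text{and}\qquad\sum_if(y_i,A_i)=t .
\]
Finally we discard the gates with $A_i^Tp_i=0$ and move the $y_i$ slightly to make all points distinct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Multiplying $f$ by a weight does not change $\Wcal$. So Lemma~\ref{lem:slice} gives $K_{gf}\ge\theta_f(\nu)G_{gf}$ for every weight $g$.

For the converse let $\eps>0$. Take gates from Lemma~\ref{lem:dual} and a wall $\psi$ from Lemma~\ref{lem:wall}. By \eqref{eq:gate}, the inequality \eqref{eq:lambda} holds with $\lambda=1$ near each $y_i$. It holds everywhere if $\lambda$ is a large constant. A partition of unity therefore gives a weight $\lambda$ that satisfies \eqref{eq:lambda} and has $\lambda(y_i)=1$ for all $i$.

Apply Proposition~\ref{prop:gates} to $F=\lambda f$. We obtain $u\in\Pcal$ and $\delta>0$ with
\[
\int_Z\chi_\delta(\psi(u))\lambda(u)f(u,\nabla u)\dd x<\theta_f(\nu)+2\eps .
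\]
For $\eta>0$ the function
\[
g:=\lambda\,\chi_\delta(\psi)+\eta
\]
is a weight. By \eqref{eq:calib}, $G_{gf}(a,b,\nu)\ge1$. By Lemma~\ref{lem:cell}, $K_{gf}(a,b,\nu)<\theta_f(\nu)+2\eps$ once $\eta$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
By Theorem~\ref{thmA} and Lemma~\ref{lem:cell}, each of (i) and (ii) is equivalent to $\theta_f\equiv1$.

Assume (iii). Given $\nu$, choose $w_0$ with $\|w_0\|_*=1$ and $w_0\cdot\nu=\|\nu\|$, and put $w=w_0/\|\nu\|$. Then $w\cdot\nu=1$ and
\[
f(y,Aw\otimes\nu)=\|Aw_0\|_y\le f(y,A).
\]
Hence $\theta_f(\nu)=1$.

Conversely, assume that $\theta_f\equiv1$. For each $\nu$ choose a maximiser $w(\nu)$ in \eqref{eq:theta}, so that $w(\nu)\cdot\nu=1$. Fix $y$ and $v\ne0$, and let $h(\xi):=f(y,v\otimes\xi)$. This is a convex, one-homogeneous function which is positive away from $0$. Testing the inequality in \eqref{eq:theta} with $A=v\otimes\xi$ gives
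\[
(\xi\cdot w(\nu))\,h(\nu)\le h(\xi)\qquad\text{for $\xi$ near }\nu ,
\]
with equality at $\xi=\nu$. So, whenever $h$ is differentiable at $\nu$,
\begin{equation}\label{eq:loggrad}
\nabla\log h(\nu)=w(\nu).
\end{equation}
The right-hand side does not depend on $(y,v)$. If $h_1,h_2$ are two such functions, then $\log(h_1/h_2)$ is locally Lipschitz on the connected set $\R^d\setminus\{0\}$ and has zero gradient almost everywhere. It is therefore constant. Calling one of these functions $\|\cdot\|$, we obtain a factorisation
\[
f(y,v\otimes\xi)=\|v\|_y\|\xi\|
\]
with convex, positively one-homogeneous factors.

The identity $v\otimes\xi=(-v)\otimes(-\xi)$ shows that $\|\xi\|/\|{-\xi}\|$ is a constant. Replacing $\xi$ by $-\xi$ shows that this constant is $1$. So both factors are even, and hence are norms.

Let $\nu$ be a point at which $\|\cdot\|$ is differentiable, with gradient $w_0$. By \eqref{eq:loggrad} we have $w(\nu)=w_0/\|\nu\|$, and so $\|Aw_0\|_y\le f(y,A)$. The closed convex hull of these gradients $w_0$ is the dual unit ball. This proves \eqref{eq:cross}.
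\end{proof}

\subsection*{Liftings}
By the Structure Theorem of \cite{RS1}, the part of a lifting over a jump point is, after normalisation, a finite $\R^{m\times d}$-valued measure $\mu$ on $\R^m$ with
\begin{equation}\label{eq:div}
\int\nabla h^T\dd\mu=(h(b)-h(a))\,\nu^T\qquad\text{for all }h\in\mathrm C^1_c(\R^m).
\end{equation}
Equivalently, $\mu$ is a system of $d$ currents with prescribed boundary, as in \cite{AG1,AG2}. Let $L_f(a,b,\nu)$ be the infimum of $\int f(y,\mu)$ over all such $\mu$.

\begin{corollary}\label{cor:lift}
If $f$ is admissible and convex in $A$, then
\[
\theta_f(\nu)\,G_f\le L_f\le K_f\le G_f .
\]
Consequently Theorems~\ref{thmA} and~\ref{thmB} also hold with $L$ in place of $K$.
\end{corollary}

\begin{proof}
If $\varphi$ is a competitor for $K_f$, then $\mu=\omega_{d-1}^{-1}\varphi_\#(\nabla\varphi\dd z)$ satisfies \eqref{eq:div} by the divergence theorem. Jensen's inequality gives $L_f\le K_f$.

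Next let $h(y):=\min\{G_f(a,y,\nu)-G_f(a,b,\nu),0\}$. This function is Lipschitz and compactly supported, and $h(b)-h(a)=G_f(a,b,\nu)$. It satisfies $\nabla h(y)\cdot v\le f(y,v\otimes\nu)$ for almost every $y$ and all $v$. Its mollifications satisfy the same inequality everywhere, up to a factor tending to $1$. Testing \eqref{eq:div} with them and multiplying by $w\in\Wcal$, we get
\[
\int f(y,\mu)\ge\int f(y,\mu w\otimes\nu)\ge(w\cdot\nu)\,G_f(a,b,\nu).
\]
The last assertion follows by applying these inequalities to $gf$.
\end{proof}

\begin{example}\label{ex:div}
Let $m=d$ and $f(A)^2=|A|^2+L(\tr A)^2$ with $L>0$. Then
\[
\theta_f(\nu)^2=\frac{1+dL}{(1+L)\big(1+(d-1)L\big)}<1,
\]
which tends to $0$ as $L\to\infty$.
\end{example}

\begin{proof}
The set $\Wcal$ is convex and invariant under the orthogonal maps that fix $\nu$. So the maximum in \eqref{eq:theta} is attained at a multiple of $\nu$, and
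\[
\theta_f(\nu)^2=\inf_{A\nu\neq0}\frac{f(A)^2}{f(A\nu\otimes\nu)^2}.
\]
Write $A\nu=v'+t\nu$ with $v'\perp\nu$. The denominator is $|v'|^2+(1+L)t^2$. For fixed $A\nu$, the least value of the numerator is $|v'|^2+t^2\big(1+\frac L{1+(d-1)L}\big)$. The quotient is smallest when $v'=0$.
\end{proof}

\begin{remark}
Without coercivity the jump energy can collapse, and \eqref{eq:relax} then need not be lower semicontinuous. Let $m=3$ and
\[
f(y,A)=|A^T(\cos y_3,\sin y_3,0)|.
\]
This integrand satisfies the hypotheses of \cite[Theorem~A]{RS1}. Any two points are joined by a path of zero cost: move in the $y_3$-direction, then horizontally, then in the $y_3$-direction again. So $K_f=G_f=0$, and $\Fcal_{**}$ vanishes on step functions of $x_1$. Such functions converge weakly* in $\BV$ to $u(x)=(x_1,0,0)$, whereas $\Fcal_{**}[u]=|\Omega|$.
\end{remark}

\section{Phase transitions}\label{sec:phase}

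Let $Q$ be a positive definite quadratic form and let $N:=\sqrt Q$. For a double-well potential $W$ put $f(y,A):=\sqrt{W(y)}\,N(A)$ and
\begin{equation}\label{eq:sigma}
\sigma(\nu):=\inf_{\eps>0}\ \inf_{u\in\Pcal}\ \int_Z\eps^{-1}W(u)+\eps\,Q(\nabla u)\dd x .
\end{equation}
We abbreviate $G_f(a,b,\xi)$ to $G_f(\xi)$, and likewise for $K_f$. The first inequality in \eqref{eq:chain} follows from Lemma~\ref{lem:cell}. The second is the case $t=0$ of the next lemma.

\begin{lemma}\label{lem:zigzag}
Let $t\in\R$, $j<d$ and $\xi_\pm:=\nu\pm te_j$. Then $\sigma(\nu)\le G_f(\xi_+)+G_f(\xi_-)$.
\end{lemma}

\begin{proof}
Given $\eta>0$, any Lipschitz path from $a$ to $b$ can be reparametrised on a compact interval so that $Q(\gamma'\otimes\xi)=W(\gamma)+\eta$. Letting $\eta\to0$ gives
\begin{equation}\label{eq:1d}
2G_f(\xi)=\inf_\gamma\int_\R W(\gamma)+Q(\gamma'\otimes\xi)\dd\tau ,
\end{equation}
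where $\gamma$ is Lipschitz, equals $a$ near $-\infty$ and equals $b$ near $+\infty$. Take two such curves $\gamma_\pm$.

Let $h$ be the $1$-periodic sawtooth function with slope $t$ on $(0,\frac12)$ and slope $-t$ on $(\frac12,1)$. Then $s:=x_d+h(x_j)$ has gradient $\xi_\pm$ on the two halves of $Z$. Let $\zeta_\eps=\zeta_\eps(x_j)\in[0,1]$ be periodic, equal to $1$ on $(\eps,\frac12-\eps)$ and to $0$ on $(\frac12,1)$, with $|\zeta_\eps'|\le1/\eps$. Set
\[
u_\eps:=\zeta_\eps\gamma_+(s/\eps)+(1-\zeta_\eps)\gamma_-(s/\eps)\in\Pcal .
\]
The energy density of $u_\eps$ is $O(1/\eps)$ and is supported in $\{|s|\le C\eps\}$. The part of this set where $0<\zeta_\eps<1$ has volume $O(\eps^2)$. So the energy converges to
\[
\frac12\sum_\pm\int_\R W(\gamma_\pm)+Q(\gamma_\pm'\otimes\xi_\pm)\dd\tau ,
\]
and \eqref{eq:1d} completes the proof.
\end{proof}

Write $Q(A)=\mathbb CA:A$ with $\mathbb C$ symmetric. The following is a variant of the theorem of Marcus \& Moyls \cite{MM} on maps that preserve rank one.

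\begin{lemma}\label{lem:kron}
If $\mathbb C^{-1}$ maps rank-one matrices to rank-one matrices, then $Q$ is a Kronecker product.
\end{lemma}

\begin{proof}
A linear space of matrices of rank at most one is contained in $\R^m\otimes w'$ or in $p'\otimes\R^d$, for some $w'$ or $p'$. For the space $\mathbb C^{-1}(\R^m\otimes w)$, $w\neq0$, the second alternative is impossible. Indeed, it would give $\mathbb C^{-1}(p\otimes w):(p\otimes w)=0$ for $p\perp p'$. So the row direction of $\mathbb C^{-1}(p\otimes w)$ depends only on $w$. In the same way, its column direction depends only on $p$.

Fix non-zero $p_0,w_0$ and write $\mathbb C^{-1}(p_0\otimes w_0)=p_0'\otimes w_0'$. Define invertible linear maps $S,T$ by
\[
\mathbb C^{-1}(p\otimes w_0)=Sp\otimes w_0',\qquad\mathbb C^{-1}(p_0\otimes w)=p_0'\otimes Tw .
\]
Then $\mathbb C^{-1}(p\otimes w)$ is a multiple of $Sp\otimes Tw$. Thus every rank-one matrix is an eigenvector of $(S\otimes T)^{-1}\mathbb C^{-1}$. This operator is therefore scalar on each of the spaces $\R^m\otimes w$ and $p\otimes\R^d$, and so it is the identity.

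Since $S\otimes T=\mathbb C^{-1}$ is symmetric, $S$ and $T$ are both symmetric or both antisymmetric. Since $(p\cdot Sp)(w\cdot Tw)>0$ for $p,w\neq0$, they are symmetric and definite with the same sign. Hence $\mathbb C=S^{-1}\otimes T^{-1}$ has the required form.
\end{proof}

Our potentials are built from walls. Fix a double-well potential $W_0$. Given a wall $\psi$ and a weight $\lambda$, let
\begin{equation}\label{eq:W}
W:=\big(\lambda\,\chi_\delta(\psi)\big)^2+\eta^2W_0,\qquad\eta>0 .
\end{equation}
The first term is smooth and bounded, and vanishes near $a$ and $b$. So $W$ is a double-well potential, and
\begin{equation}\label{eq:Wbounds}
\lambda\,\chi_\delta(\psi)\le\sqrt W\le\lambda\,\chi_\delta(\psi)+\eta\sqrt{W_0}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmC}]
\emph{Step 1: Sufficiency.} If $Q$ is a Kronecker product, then $N$ satisfies \eqref{eq:cross}, because the Hilbert--Schmidt norm dominates the operator norm. So $\theta_N\equiv1$, and Lemma~\ref{lem:slice} gives $K_f\ge G_f$. Both inequalities in \eqref{eq:chain} are then equalities. By Lemma~\ref{lem:null}, adding minors to $Q$ changes neither $\sigma$ nor $G_f$.

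\emph{Step 2: Necessity in (i).} For $v\ne0$ let $\ell_v(\xi):=\log N(v\otimes\xi)$. If $\nabla\ell_v$ does not depend on $v$, then $Q(v\otimes\xi)$ is the product of a quadratic form in $v$ and one in $\xi$. By Lemma~\ref{lem:null}, $Q$ is then a Kronecker product plus minors.

Otherwise there are a unit vector $\nu$ and vectors $v_\pm\neq0$ with $\nabla\ell_{v_+}(\nu)\ne\nabla\ell_{v_-}(\nu)$. By homogeneity the $\nu$-components of these gradients agree. After relabelling we may therefore assume that $\partial_j\ell_{v_+}(\nu)<\partial_j\ell_{v_-}(\nu)$ for some $j<d$. Normalise so that $N(v_\pm\otimes\nu)=1$. For small $t>0$ and $\xi_\pm=\nu\pm te_j$, Taylor expansion gives
\begin{equation}\label{eq:gain}
N(v_+\otimes\xi_+)+N(v_-\otimes\xi_-)<2 .
\end{equation}

Choose $p_\pm$ with $p_\pm\cdot v_\pm=1$ and $p_\pm\cdot v\le N(v\otimes\nu)$ for all $v$. Take distinct points $y_\pm\notin\{a,b\}$ and a wall $\psi$ with $\psi(y_\pm)=0$ and $\nabla\psi(y_\pm)=p_\pm$. Let
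\[
\lambda(y):=\max\{\nabla\psi(y)\cdot v:\ N(v\otimes\nu)=1\}.
\]
This is a Euclidean norm of $\nabla\psi$, hence a weight, and $\lambda(y_\pm)=1$. Define $W$ by \eqref{eq:W}. By \eqref{eq:calib} and \eqref{eq:Wbounds} we have $G_f(\nu)\ge1$.

The diffeomorphism $\Psi$ maps the two sides of the wall to half-spaces. So there are smooth paths $\gamma_\pm$ from $a$ to $b$ that meet $\{\psi=0\}$ exactly once, at $y_\pm$ and with velocity $v_\pm$. For these paths,
\[
\lim_{\delta\to0}\int\lambda(\gamma_\pm)\chi_\delta(\psi(\gamma_\pm))\,N(\gamma_\pm'\otimes\xi_\pm)\dd\tau=N(v_\pm\otimes\xi_\pm).
\]
Choose first $\delta$ and then $\eta$ small. Lemma~\ref{lem:zigzag}, \eqref{eq:Wbounds} and \eqref{eq:gain} give
\[
\sigma(\nu)\le G_f(\xi_+)+G_f(\xi_-)<2\le2G_f(\nu).
\]

\emph{Step 3: Necessity in (ii).} Suppose that $Q$ is not a Kronecker product. By Lemma~\ref{lem:kron} there are $p,w$ such that
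\[
A:=\mathbb C^{-1}(p\otimes w)
\]
has rank at least two. Scale $w$ so that $Q(A)=1$, which means $A^Tp\cdot w=1$. Then rescale $p$ and $w$ reciprocally so that $\nu:=A^Tp$ is a unit vector. Thus $w\cdot\nu=1$.

Let $M$ be a $2\times2$ minor, with its sign chosen so that $M(A)>0$. For small $\tau>0$ the form $Q_\tau:=Q+\tau M$ is positive definite. Its dual form $Q_\tau^*$ satisfies
\[
Q_\tau^*(p\otimes w)=1-\tau M(A)+O(\tau^2)<1 .
\]
Fix such a $\tau$. Take a point $y_1\notin\{a,b\}$ and a wall $\psi$ with $\psi(y_1)=0$ and $\nabla\psi(y_1)=p$. Let
\[
\lambda(y):=Q_\tau^*(\nabla\psi(y)\otimes w)^{1/2}.
\]
This is a weight with $\lambda(y_1)<1$. Define $W$ by \eqref{eq:W}. For every $u\in\Pcal$ and $\eps>0$, Lemma~\ref{lem:null} and the Cauchy--Schwarz inequality give
\begin{align*}
\int_Z\eps^{-1}W(u)+\eps Q(\nabla u)\dd x
&=\int_Z\eps^{-1}W(u)+\eps Q_\tau(\nabla u)\dd x\\
&\ge2\int_Z\chi_\delta(\psi(u))\,\lambda(u)\,Q_\tau(\nabla u)^{1/2}\dd x\\
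&\ge2\int_Z\chi_\delta(\psi(u))\,\nabla\psi(u)\cdot(\nabla u\,w)\dd x\\
&=2\int_Zw\cdot\nabla\big[H_\delta(\psi(u))\big]\dd x=2\,w\cdot\nu=2 .
\end{align*}
Hence $\sigma(\nu)\ge2$ for all $\delta$ and $\eta$.

On the other hand, we can apply Proposition~\ref{prop:gates} with $n=1$, $A_1=A$ and $F=\lambda N$. Here $F(y_1,A)=\lambda(y_1)<1$. By Lemma~\ref{lem:cell} and \eqref{eq:Wbounds}, we get $K_f(\nu)<1$ if first $\delta$ and then $\eta$ are chosen small. So $2K_f(\nu)<\sigma(\nu)$.
\end{proof}

All three quantities in \eqref{eq:chain} are monotone in $W$, and are multiplied by $\sqrt c$ when $W$ is multiplied by $c$. The strict inequalities just obtained therefore persist for every potential whose ratio to $W$ is uniformly close to $1$.

\begin{example}\label{ex:det}
Let $m=d=2$ and $Q(A)=|A|^2+2\mu\det A$ with $|\mu|<1$. Then $\sigma=2G_f$ for every double-well potential, while for every $\nu$,
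\[
\inf_W\frac{2K_f(\nu)}{\sigma(\nu)}=\sqrt{1-\mu^2}.
\]
\end{example}

\begin{proof}
The first claim follows from Theorem~\ref{thmC}(i). By \eqref{eq:Wbounds}, the proof of Theorem~\ref{thmA} applies to the potentials \eqref{eq:W}. Together with Lemma~\ref{lem:slice} it shows that the infimum equals $\theta_N(\nu)$.

Regard the two columns of $A$ as a vector in the complex plane squared. Then $Q$ is the Hermitian form of a matrix with diagonal entries $1$ and off-diagonal entries $\pm i\mu$. Since $Q(Aw\otimes\nu)=|Aw|^2$, a real vector $w$ lies in $\Wcal$ if and only if $|w|^2/(1-\mu^2)\le1$. Hence $\theta_N(\nu)=\sqrt{1-\mu^2}$.
\end{proof}

\end{document}
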